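\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\T{\mathbb T}
\def\D{\mathbb D}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HP{\mathbb H}
\def\H{H^\infty}
\def\e{\varepsilon}
\def\ov{\overline}
\def\ss{\subseteq}
\def\emp{\emptyset}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}


\begin{document}

\title[Closed prime ideals and $t$-analytic sets]{Closed prime ideals and $t$-analytic sets for $\H$ and Douglas algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46J15; Secondary 46J20, 30H50}
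\keywords{$t$-analytic sets; closed prime ideals; bounded analytic functions; Douglas algebras; Gleason parts; Alling's conjecture}

\begin{abstract}
Feinstein and Mortini showed that the kernel of a $t$-analytic set for a Banach function algebra is a closed prime ideal. We prove the converse for $\H$ and for every Douglas algebra: each closed prime ideal is the kernel of its hull, and this hull is $t$-analytic. We then disprove Alling's conjecture, by constructing a $t$-analytic set for $\H+C$ that is not contained in the closure of any Gleason part of $\H+C$. These results answer the three questions of Feinstein and Mortini on $t$-analytic sets in Douglas algebras.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to characterize the closed prime ideals in the algebra $\H$ of bounded analytic functions on the unit disk $\D$, and to show that they are not all of the form conjectured by Alling.

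Let $A$ be a Banach function algebra on its spectrum $M(A)$. We write $Z(f)$ for the zero set in $M(A)$ of $f\in A$, and $Z_A(I)$ for the hull of an ideal $I$. For $E\ss M(A)$, the kernel $I_A(E)$ is the ideal of all functions in $A$ that vanish on $E$, and $\hat E=Z_A(I_A(E))$ is the hull-kernel closure of $E$. The subscript is dropped when $A=\H$. Prime ideals are understood to be proper. By a Douglas algebra we mean a closed algebra $D$ with $\H\subsetneq D\ss L^\infty(\T)$. Restriction of characters identifies $M(D)$ with a closed subset of $M(\H+C)=M(\H)\setminus\D$.

If the Gleason part $P(m)$ of $m\in M(\H)$ is nontrivial, then it is an analytic disk, and so $I(P(m))$ is a non-maximal closed prime ideal. Alling \cite{all} conjectured that $\H$ has no other non-maximal closed prime ideals. Gorkin and Mortini proved that these ideals are determined by their hulls \cite{gm0}. They also showed that the hulls lie in $k$-hulls of single points, and confirmed the conjecture for a large class of ideals \cite{gm2}. Su\'arez \cite{su} obtained closed prime ideals from chains of closures of parts. Feinstein and Mortini \cite{fm} generalized his construction by means of their $t$-analytic sets.

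We will see that the construction of Feinstein and Mortini yields \emph{all} closed prime ideals in $\H$ and in Douglas algebras (Theorem \ref{main}), and that Alling's conjecture is false (Theorems \ref{counter1} and \ref{counter2}).

Our general reference for $\H$ and Douglas algebras is Garnett's book \cite{G}. Results of \cite{fm} are numbered as in the arXiv version.

\section{$t$-analyticity and Gleason parts: definitions and tools}

\subsection{$t$-analyticity}

\begin{definition}[\cite{fm}]
A set $E\ss M(A)$ is \emph{$t$-analytic} for $A$ if each $f\in A$ that vanishes on a non-empty, relatively open subset of $E$ vanishes on all of $E$.
\end{definition}

If $E$ is non-empty and $t$-analytic, then $I_A(E)$ is a closed prime ideal \cite[Theorem 4.17]{fm}. Every $t$-analytic set lies in a maximal one \cite[Theorem 4.7]{fm}. In a general uniform algebra, the hull of a closed prime ideal need not be $t$-analytic \cite[Example 4.2]{fm}. The following questions were raised in \cite{fm}.

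\medskip

{\bf Q1} Must a maximal $t$-analytic set for a Douglas algebra be the closure of a Gleason part?

{\bf Q2} Must a hull-kernel closed $t$-analytic set for $\H+C$ with more than one point be the closure of a Gleason part?

{\bf Q3} Do all closed prime ideals in $\H+C$ have $t$-analytic hulls?

\subsection{The spectrum of $\H$}

Put $M=M(\H)$. We identify $\D$ with the upper half-plane $\HP$ by the Cayley map. By the corona theorem, $\HP$ is dense in $M$. For $Y\ss\HP$, the symbol $\ov Y$ denotes the closure in $M$, whereas $\partial Y$ is the boundary relative to $\HP$. Let $d$ be the distance given by the hyperbolic metric $|dz|/\im z$, let $\rho=\tanh(d/2)$, and set
\[
N_R(Y)=\{z\in\HP: d(z,Y)\le R\}.
\]
Since $1-\rho(z,\zeta)^2=4\im z\im\zeta/|\zeta-\bar z|^2$, there is an absolute constant $C$ with
\begin{equation}\label{green}
\frac{\im z\,\im\zeta}{|\zeta-\bar z|^2}\le\log\frac1{\rho(z,\zeta)}\le C\,\frac{\im z\,\im\zeta}{|\zeta-\bar z|^2},
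\end{equation}
where the first inequality always holds and the second holds if $d(z,\zeta)\ge1$.

Finite sets count as interpolating sequences, and $G$ is the union of the closures of all interpolating sequences in $\HP$. We will use the following known facts. For the first three, see \cite{ho} and \cite[Chapters VII and X]{G}.

\begin{enumerate}
\item[(F1)] (Carleson) A sequence $S$ in $\HP$ is interpolating if and only if it is $d$-separated and $\sum_{a\in S}(\im a)\delta_a$ is a Carleson measure. The second condition alone implies that $S$ is a finite union of interpolating sequences.

\item[(F2)] Let $S$ be interpolating, with Blaschke product $b$. Then $Z(b)=\ov S$, and this set is totally disconnected. For each $r>0$ there is $\e>0$ such that $\{z\in\HP:|b(z)|<\e\}\ss N_r(S)$. There are functions $\phi_a\in\H$, $a\in S$, such that $\phi_a(a)=1$ and $\sum_a|\phi_a|$ is bounded on $\HP$ (P.~Beurling).

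\item[(F3)] (Hoffman) The set $G$ is the union of the nontrivial Gleason parts. For each $m\in M$ there is a continuous surjection $L_m:\D\to P(m)$ with $L_m(0)=m$ such that $f\circ L_m$ is analytic for all $f\in\H$. For $z\in\HP$, the map $L_z$ is conformal onto $\HP$, and $L_{z_\alpha}\to L_m$ pointwise whenever $z_\alpha\to m$.

\item[(F4)] (Su\'arez \cite{sua}) The set $M\setminus G$ is totally disconnected.

\item[(F5)] (Gorkin and Mortini \cite{gm0}) If $I$ is a non-zero, non-maximal closed prime ideal in $\H$, then $Z(I)\ss M(\H+C)$ and $I=I(Z(I))$.
\end{enumerate}

For $Y\ss\HP$ and $m\in M$ we have
\begin{equation}\label{near}
P(m)\cap\ov Y\ne\emp\quad\Longleftrightarrow\quad m\in\ov{N_R(Y)}\ \text{ for some } R.
\end{equation}
Indeed, if $z_\alpha\in Y$ and $z_\alpha\to m'\in P(m)$, then $m=\lim L_{z_\alpha}(w)$ for some $w\in\D$. Conversely, by the Schwarz--Pick lemma, two convergent nets at bounded hyperbolic distance from each other have their limits in the same part.

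\subsection{Dyadic intervals}

The letters $J$ and $K$ denote dyadic intervals, that is, intervals $[j2^k,(j+1)2^k)$ with $j,k\in\Z$. The \emph{parent} of $K$ is the dyadic interval of length $2|K|$ containing $K$. If $c_K$ is the midpoint of $K$, we put
\[
z_K=c_K+i|K|,\qquad W(K)=K\times(|K|/2,|K|],\qquad Q(K)=K\times[0,|K|).
\]
The sets $W(K)$ partition $\HP$, and $W(K)\ss N_2(\{z_K\})$. We have $z_J\in Q(K)$ if and only if $J\subsetneq K$. If $J$ is the parent of $K$, then $d(z_J,z_K)<1$.

A family $\mathcal F$ of dyadic intervals is a \emph{Carleson family}, with constant $C$, if
\[
\sum_{J\in\mathcal F,\ J\ss K}|J|\le C|K|\qquad\text{for every } K.
\]
In that case $\{z_J:J\in\mathcal F\}$ is interpolating, by (F1).

\subsection{Scheme of the paper}

In Section \ref{cover} we consider the points whose parts avoid the closure of a given interpolating sequence $S$. We cover them by finitely many regions, each of which is small when seen from $S$. In Section \ref{hulls} we show that the hull of a closed prime ideal cannot be split along the boundaries of such regions. Together, these facts imply that the hull is $t$-analytic.

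Section \ref{douglas} extends this to Douglas algebras and so gives a positive answer to Q3. It follows that Alling's conjecture holds for the non-zero ideals whose hull contains a thin point. Section \ref{alling} contains two counter-examples to the general conjecture. The first also gives negative answers to Q1 and Q2. The disproof of the conjecture itself uses only Corollary \ref{far} from the earlier sections.

\section{A covering property for interpolating sequences}\label{cover}

In this section $S\ss\HP$ is a non-empty interpolating sequence, and
\[
S^\infty=\{m\in M: P(m)\cap\ov S=\emp\}.
\]
For $R>0$ let $\mathcal F_R=\{J: d(z_J,S)\le R\}$. Each $a\in S$ is within distance $R$ of boundedly many points $z_J$, and for these $|J|$ is comparable to $\im a$. So (F1) shows that $\mathcal F_R$ is a Carleson family. We denote its constant by $C_R$.

Fix $R$ and an integer $k\ge1$. Let $J[1],\dots,J[2^k]$ be the dyadic subintervals of $J$ of length $2^{-k}|J|$, numbered from left to right. If $K$ is contained in a member of $\mathcal F_R$, let $K^*$ be the smallest such member. Let $\mathcal C_0$ be the family of those $K$ for which $K^*$ does not exist, and put
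\[
\mathcal C_j=\{K: K\ss K^*[j]\}\quad(1\le j\le2^k),\qquad
\Omega_j=\bigcup_{K\in\mathcal C_j}W(K)\quad(0\le j\le 2^k).
\]
No member of $\mathcal F_R$ belongs to any $\mathcal C_j$. If $K$ belongs to no $\mathcal C_j$, then $|K|>2^{-k}|K^*|$, and therefore
\begin{equation}\label{rest}
W(K)\ss N_{R+k+2}(S).
\end{equation}

\begin{lemma}\label{small}
Let $\theta=e^{-1/10}$ and $\e>0$. For every sufficiently large $R$ there is $k$ with the following property. For each $j\in\{0,\dots,2^k\}$ there exists $g\in\H$ such that
\[
\|g\|\le1,\qquad |g|\le\theta\ \text{ on }\Omega_j,\qquad |g|\ge e^{-\e}\ \text{ on } S.
\]
\end{lemma}

\begin{proof}
Let $R\ge3$, and choose $k$ with $2^{-k}C_R\le2^{-R}$. Fix $j$ and write $\mathcal C=\mathcal C_j$. Call $K$ an \emph{entrance} if $K$ is in $\mathcal C$ but its parent is not, and an \emph{exit} if its parent is in $\mathcal C$ but $K$ is not.

For $j=0$ there are no entrances. For $j\ge1$ every entrance $K$ equals $K^*[j]$, because $K\subsetneq K^*[j]$ would imply that the parent of $K$ is in $\mathcal C$. The parent of an exit is not in $\mathcal F_R$. Hence
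\begin{equation}\label{exit}
d(z_K,S)\ge R-1\ge1\qquad\text{for every exit }K.
\end{equation}
Let $F$ be the set of those $t\in\R$ for which all sufficiently short dyadic intervals containing $t$ are in $\mathcal C$. Consider the measure
\[
\mu=1_F\,dt+\sum_{K\text{ an exit}}|K|\,\delta_{z_K}
\]
on $\R\cup\HP$. Along a decreasing chain of dyadic intervals, entrances and exits alternate. So, for every $K$ and every $t\in K$,
\[
1_F(t)+\#\{\text{exits }J: t\in J\subsetneq K\}
=1_{\mathcal C}(K)+\#\{\text{entrances }J: t\in J\subsetneq K\},
\]
where both sides may be infinite. Integration over $K$ gives
\begin{equation}\label{flow}
\mu(Q(K))=1_{\mathcal C}(K)\,|K|+\sum_{\text{entrances }J\subsetneq K}|J|.
\end{equation}
The entrances $J$ with $J^*\ss K$ contribute at most $2^{-k}C_R|K|$ to the sum. If an entrance $J\subsetneq K$ has $J^*\supsetneq K$, then $K\notin\mathcal F_R$ and $J=K^*[j]$; so there is at most one of these. Thus
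\begin{equation}\label{upper}
\mu(Q(K))\le3|K|\ \text{ for all }K,\qquad
\mu(Q(K))\le2^{-R}|K|\ \text{ for }K\in\mathcal F_R.
\end{equation}

Now put
\[
V(z)=\int\frac{\im z}{|\zeta-\bar z|^2}\,d\mu(\zeta).
\]
Let $K\in\mathcal C$ and $z\in W(K)$. Then $\mu(Q(K))\ge|K|$ by \eqref{flow}, and $|\zeta-\bar z|^2\le5|K|^2$ for $\zeta\in Q(K)$. Hence $V\ge1/10$ on $\Omega_j$.

Next let $a\in S$, say $2^{s-1}<\im a\le2^s$. For $l\ge0$, the set
\[
\{\zeta:\im\zeta\ge0,\ |\zeta-\bar a|<2^{s+l}\}
\]
is covered by three boxes $Q(K)$ with $|K|=2^{s+l}$ and $d(z_K,a)\le l+3$. These intervals $K$ are in $\mathcal F_R$ if $l\le R-3$. We split the integral into the shells $2^{s+l-1}\le|\zeta-\bar a|<2^{s+l}$ and use \eqref{upper}. This yields, with absolute constants,
\[
V(a)\le C\Bigl(\sum_{0\le l\le R-3}2^{-l}2^{-R}+\sum_{l>R-3}2^{-l}\Bigr)\le C'2^{-R}.
\]

In particular the points $z_K$, where $K$ runs through the exits, satisfy the Blaschke condition. Let $g$ be their Blaschke product, multiplied by the outer function with boundary modulus $\exp(-\pi1_F)$. By \eqref{green} and \eqref{exit}, we have $-\log|g|\ge V$ on $\HP$ and $-\log|g|\le CV$ on $S$. So $g$ is as required once $R$ is large.
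\end{proof}

\begin{proposition}\label{covering}
There are finite families $\mathcal P_1,\mathcal P_2,\dots$ of subsets of $\HP$, and a function $g_0\in\H$ without zeros on $\ov S$, with the following properties.
\begin{enumerate}
\item For each $n$, the sets $\ov\Omega$ with $\Omega\in\mathcal P_n$ cover $S^\infty$.
\item For each choice of sets $\Omega^n\in\mathcal P_n$ there is $g\in\H$, without zeros on $\ov S$, that vanishes on $P(m)$ whenever $m\in\ov{\Omega^n}$ for infinitely many $n$.
\item If $\Omega\in\mathcal P_n$ and $\Gamma=N_1(\partial\Omega)$, then $\ov\Gamma\ss G$ and $g_0$ vanishes on $\ov\Gamma\cap S^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{small} with $\e=2^{-n}$ to obtain parameters $R_n\ge n$ and $k_n$. Let $\mathcal P_n$ consist of the corresponding sets $\Omega_{n,j}$, $0\le j\le2^{k_n}$. Then (1) follows from \eqref{rest}, \eqref{near} and the density of $\HP$ in $M$.

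For (2), let $g_n$ be the function that the lemma provides for $\Omega^n$. Let $g$ be a locally uniform limit of a subsequence of the products $g_1\cdots g_N$. Then $|g|\ge e^{-1}$ on $\ov S$. For every $N$ we have $|g|\le|g_1\cdots g_N|$ on $\HP$, hence on $M$. If $m\in\ov{\Omega^n}$ and $w\in\D$, then the Schwarz--Pick lemma gives
\[
|g_n(L_m(w))|\le\frac{\theta+|w|}{1+\theta|w|}<1 .
\]
If this holds for infinitely many $n$, then $g(L_m(w))=0$.

To prove (3), let $g_{\rm l}$ and $g_{\rm r}$ be the functions given by (2) for the choices $\Omega^n=\Omega_{n,1}$ and $\Omega^n=\Omega_{n,2^{k_n}}$, respectively. Put $g_0=g_{\rm l}g_{\rm r}$.

Fix $\Omega\in\mathcal P_n$ and let $R'=R_n+k_n$. If $J\in\mathcal F_{R_n}$, then $J$ and all the $J[j]$ belong to $\mathcal F_{R'}$. So membership of a point in $\Omega$ depends only on which of the boxes $J\times(0,|J|]$, $J\in\mathcal F_{R'}$, contain it. Thus $\partial\Omega$ lies in the closure, relative to $\HP$, of the union of the tops and vertical sides of these boxes.

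Let $\mathcal L$ be the family of all $K$ that are contained in some $J\in\mathcal F_{R'}$ with the same left endpoint as $K$. Define $\mathcal R$ in the same way with right endpoints, and let $\Lambda=\{z_K:K\in\mathcal L\cup\mathcal R\}$. Then $\partial\Omega\ss N_2(\Lambda)$, and so $\Gamma\ss N_3(\Lambda)$.

Consider the members of $\mathcal L$ inside a dyadic interval $K_0$. Those arising from some $J\ss K_0$ have total length at most $2C_{R'}|K_0|$. The others have the same left endpoint as $K_0$, and their total length is at most $2|K_0|$. Hence $\mathcal L$, and likewise $\mathcal R$, is a Carleson family. So $\Lambda$ is interpolating, and $\ov\Gamma\ss G$ by \eqref{near} and (F3).

Finally, let $m\in\ov\Gamma\cap S^\infty$. By \eqref{near} there is $m'\in P(m)\cap\ov\Lambda$. Suppose that $m'$ is in the closure of $\{z_K:K\in\mathcal L\}$; the other case is symmetric. Take any $\nu$ with $R_\nu\ge R'$, and form $K^*$ with respect to $\mathcal F_{R_\nu}$. Each $K\in\mathcal L$ has the same left endpoint as $K^*$. By \eqref{rest}, it follows that
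\[
z_K\in\Omega_{\nu,1}\cup N_{R_\nu+k_\nu+2}(S).
\]
Since $m'\in S^\infty$, we get $m'\in\ov{\Omega_{\nu,1}}$. This holds for all large $\nu$. So $g_{\rm l}$ vanishes on $P(m')$, and $g_0(m)=0$.
\end{proof}

Properties (1) and (2) have the following immediate consequence. It is a variant of Gorkin's theorem \cite{go} that closures of parts are hull-kernel closed.

\begin{corollary}\label{far}
If $P(m)\cap\ov S=\emp$, then some $g\in I(P(m))$ has no zeros on $\ov S$.
\end{corollary}

\section{Hulls of closed prime ideals in $\H$}\label{hulls}

Throughout this section, $I$ is a non-zero, non-maximal closed prime ideal in $\H$, and $E=Z(I)$. By (F5), $I=I(E)$. In particular, $E$ has more than one point.

\subsection{General properties}

We begin with some standard observations.

\begin{obs}\label{basic}
The set $E$ lies in a single fiber of $M$ over $\T$, and $E\cap G$ is dense in $E$. The ideal $I$ contains no interpolating Blaschke product.
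\end{obs}

\begin{proof}
Let $\zeta_1,\zeta_2\in\T$ be distinct, and let $0\ne f\in I$. Splitting the zeros and the boundary measure in the canonical factorization of $f$, we may write $f=f_1f_2$, where $f_j\in\H$ and $|f_j(z)|\to1$ as $z\to\zeta_j$. One factor is in $I$, so $E$ misses one of the two fibers.

The Banach algebra $\H/I$ has no zero divisors. Its spectrum $E$ is therefore connected, by Shilov's idempotent theorem. In view of (F2), $E$ is not contained in the zero set of an interpolating Blaschke product. If a point of $E$ had a compact neighborhood in $E$ disjoint from $G$, then by (F4) it would have arbitrarily small neighborhoods that are clopen in $E$. This contradicts connectedness.
\end{proof}

The important feature of the next lemma is that $c$ does not depend on $p$. The way of splitting the zeros is due to Hoffman \cite{ho}.

\begin{lemma}\label{uniform}
The set $E$ is a union of Gleason parts. Moreover, there is an absolute constant $c>0$ such that for each $p\in G\setminus E$ some $h\in I$ satisfies $\|h\|\le1$ and $|h(p)|>c$.
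\end{lemma}

\begin{proof}
Let $p\in G\setminus E$. Choose $f\in I$ with $\|f\|\le1$, a number $\eta\in(0,1)$ and an interpolating sequence $S$ such that $p\in\ov S$ and $|f|\ge\eta$ on $S$. Let $R\ge1$. If $f$ has $n$ zeros within distance $R$ of a point of $S$, then $\eta\le\tanh^n(R/2)$. Thus $n$ is bounded, and by (F1) the zeros of $f$ in $N_R(S)$ form a finite union of interpolating sequences. Divide $f$ by their Blaschke product, and call the quotient $f_R$. Since $I$ is prime, Observation \ref{basic} shows that $f_R\in I$.

We have $\|f_R\|\le1$ and $|f_R|\ge\eta$ on $S$, and $f_R$ has no zeros in $N_R(S)$. By Harnack's inequality, $f_R$ is bounded away from zero on $N_{R-1}(S)$. As $R$ is arbitrary, \eqref{near} gives $P(p)\cap E=\emp$. This proves the first assertion.

Now write $f_1=BF$, where $B$ is a Blaschke product and $F$ has no zeros in $\HP$. Fix an integer $N\ge\log(1/\eta)$. In each strip $2^k\le\im\zeta<2^{k+1}$, index the zeros of $B$, with multiplicity, by consecutive integers in order of their real parts. Sorting the indices modulo $N$ gives a factorization $B=B_1\cdots B_N$.

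Let $a=x+iy\in S$ and put
\[
q_k(t)=\frac{2^ky}{(t-x)^2+(y+2^k)^2}.
\]
For a zero $\zeta$ in the $k$th strip we have $d(a,\zeta)\ge1$. So, by \eqref{green}, $-\log\rho(a,\zeta)$ is comparable to $q_k(\re\zeta)$, with absolute constants. The function $q_k$ is monotone on either side of $x$. Hence, summing over the zeros in the $k$th strip,
\[
\sum_{B_j(\zeta)=0}q_k(\re\zeta)\le2q_k(x)+\frac1N\sum_{B(\zeta)=0}q_k(\re\zeta).
\]
Since $\sum_{k\in\Z}q_k(x)\le4$, the functions $h_j=B_jF^{1/N}$ satisfy
\[
-\log|h_j(a)|\le C\Bigl(1+\frac1N\log\frac1\eta\Bigr)\le2C\qquad(a\in S),
\]
where $C$ is absolute. They lie in the unit ball and their product is $f_1$. So one of them belongs to $I$, and any $c<e^{-2C}$ will do.
\end{proof}

\subsection{Cutting along a contour}

In the next proof we solve a $\bar\partial$-equation by means of P.~Beurling's functions, an idea that goes back to Jones \cite{jo}. Lemma \ref{uniform} allows us to make the solution vanish on $E$.

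\begin{lemma}\label{cut}
Let $\Omega\ss\HP$ and $\Gamma=N_1(\partial\Omega)$, and suppose that $\ov\Gamma\ss G$. If $f\in\H$ vanishes on $E\cap\ov\Gamma$, then $f$ vanishes on $E\cap\ov\Omega$ or on $E\setminus\ov\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|\le1$ and $\emp\ne\Omega\ne\HP$. In this proof, constants may depend on $\Gamma$.

Each $p\in\ov\Gamma$ lies in the closure of an interpolating sequence $S$. By the Schwarz--Pick lemma there is $r\in(0,1]$ such that the functions in (F2) satisfy $|\phi_a|\ge1/2$ on $N_r(\{a\})$ for all $a\in S$. Also by (F2), $N_r(S)$ contains the intersection of $\HP$ with a neighborhood of $p$. So finitely many such sets $N_r(S)$ cover $\Gamma$. We thus obtain a countable Borel partition $(\Gamma_\nu)$ of $\Gamma$ and functions $\phi_\nu\in\H$ such that each $\Gamma_\nu$ lies in a hyperbolic disk of radius $1$, and
\[
|\phi_\nu|\ge\tfrac12\ \text{ on }\Gamma_\nu,\qquad\sum_\nu|\phi_\nu|\le C\ \text{ on }\HP.
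\]

For $l\ge0$, the set $\ov\Gamma\cap\{|f|\ge2^{-l-1}\}$ is a compact subset of $G\setminus E$. By Lemma \ref{uniform} there is a non-empty finite subset $\mathcal H_l$ of the unit ball of $I$ such that $\max_{h\in\mathcal H_l}|h|>c$ on this set. The function
\[
\omega=\sup_{l\ge0}\ 2^{-l}\max_{h\in\mathcal H_l}|h|
\]
is continuous on $M$ and vanishes on $E$. Moreover, $|f|\le\omega/c$ on $\Gamma$. Partition $\Gamma_\nu\cap\{2^{-l-1}<|f|\le2^{-l}\}$ into Borel sets $\Gamma_{\nu,l,h}$, $h\in\mathcal H_l$, with $|h|>c$ on $\Gamma_{\nu,l,h}$.

Let $\chi(z)=\max\{0,1-d(z,\Omega)\}$. This function is locally Lipschitz, and $|\bar\partial\chi(\zeta)|\le1/\im\zeta$ almost everywhere. Off $\Gamma$, it is locally constant and equal to $1_\Omega$. With $\lambda$ denoting area measure, define
\[
v(z)=\sum_{\nu,l,h}\frac{\phi_\nu(z)h(z)}{\pi}\int_{\Gamma_{\nu,l,h}}
\frac{f(\zeta)\,\bar\partial\chi(\zeta)}{\phi_\nu(\zeta)h(\zeta)}\,\frac{d\lambda(\zeta)}{z-\zeta}.
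\]
The integral of $(|z-\zeta|\im\zeta)^{-1}$ over a hyperbolic disk of radius $1$ is bounded by an absolute constant. So the sum of the moduli of the terms is at most
\[
\frac{2\omega(z)}{\pi c}\sum_\nu|\phi_\nu(z)|\int_{\Gamma_\nu}\frac{d\lambda(\zeta)}{|z-\zeta|\im\zeta}\le C\omega(z).
\]
By dominated convergence, the series may be differentiated termwise in the sense of distributions. This gives $\bar\partial v=f\bar\partial\chi$. By Weyl's lemma, $\chi f-v$ agrees almost everywhere with some $F\in\H$, and by continuity $|F-\chi f|\le C\omega$ everywhere on $\HP$. Since $|f|\le\omega/c$ on $\Gamma$, we conclude that
\begin{equation}\label{approx}
|F-1_\Omega f|\le C\omega\quad\text{on }\HP.
\end{equation}

It follows that $|F(f-F)|\le C'\omega$ on $\HP$, hence on $M$. Thus $F(f-F)\in I(E)=I$, and so $F\in I$ or $f-F\in I$. By \eqref{approx} and continuity,
\[
|f|\le|F|+C\omega\ \text{ on }\ov\Omega,\qquad
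|f|\le|f-F|+C\omega\ \text{ on }\ov{\HP\setminus\Omega}\supseteq M\setminus\ov\Omega .
\]
The two cases therefore give the two alternatives of the lemma.
\end{proof}

\subsection{$t$-analyticity of the hull}

\begin{theorem}\label{hinfty}
The hull $E$ of $I$ is $t$-analytic for $\H$.
\end{theorem}

\begin{proof}
Let $O\ss M$ be an open set meeting $E$, and suppose that $f\in\H$ vanishes on $E\cap O$. We have to show that $f\in I$. By Observation \ref{basic}, there is $x\in E\cap O\cap G$. Choose an interpolating sequence $S$ with $x\in\ov S\ss O$.

We first note that $f$ vanishes on $E\setminus S^\infty$. Indeed, let $m\in E$ and $m'\in P(m)\cap\ov S$. Then $P(m)\ss E$ by Lemma \ref{uniform}. So $f\circ L_{m'}$ vanishes on the neighborhood $L_{m'}^{-1}(O)$ of $0$, and hence identically. Thus $f(m)=0$.

Let $\mathcal P_n$ and $g_0$ be as in Proposition \ref{covering}, and put $U=E\setminus Z(fg_0)$. Then $U\ss S^\infty$. We claim that some $g\in\H$ with $g(x)\ne0$ vanishes on $U$.

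If $U=\emp$, take $g=1$. Otherwise fix $y\in U$, and use Proposition \ref{covering}(1) to choose $\Omega^n\in\mathcal P_n$ with $y\in\ov{\Omega^n}$. Let $\Gamma=N_1(\partial\Omega^n)$. By Proposition \ref{covering}(3) and the preceding paragraph, $\ov\Gamma\ss G$ and $fg_0$ vanishes on $E\cap\ov\Gamma$. Since $(fg_0)(y)\ne0$, Lemma \ref{cut} shows that $fg_0$ vanishes on $E\setminus\ov{\Omega^n}$. In other words, $U\ss\ov{\Omega^n}$ for every $n$. The claim now follows from Proposition \ref{covering}(2).

Consequently $fg_0g\in I(E)=I$. Neither $g_0$ nor $g$ vanishes at the point $x\in E$. As $I$ is prime, $f\in I$.
\end{proof}

\section{Closed prime ideals in Douglas algebras}\label{douglas}

To pass to a Douglas algebra $D$, we use the following form of the Chang--Marshall theorem \cite[Chapter IX]{G}. The functions $\bar ug$, where $g\in\H$ and $u$ is an inner function that is invertible in $D$, form a dense subalgebra of $D$.

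\begin{lemma}\label{transfer}
Let $\mathfrak p$ be a closed prime ideal in a Douglas algebra $D$. Then $I=\mathfrak p\cap\H$ is a non-zero closed prime ideal in $\H$, and the natural map $\iota:\H/I\to D/\mathfrak p$ is an isomorphism. In particular, $Z_D(\mathfrak p)=Z(I)$, and $D$ and $\H$ have the same restrictions to this set.
\end{lemma}

\begin{proof}
Clearly $I$ is closed and prime, and $\iota$ is continuous and injective. Let $u$ be an inner function that is invertible in $D$. The preimage of $\mathfrak p$ under the homomorphism $C(\T)\to D$, $\psi\mapsto\psi\circ u$, is a closed prime ideal in $C(\T)$, hence maximal. So there is a unique $\lambda_u\in\T$ with $u-\lambda_u\in\mathfrak p$, and then also $\bar u-\bar\lambda_u\in\mathfrak p$. Taking for $u$ the coordinate function of $\D$, we see that $I\ne(0)$.

Define $\Theta(\bar ug)=\bar\lambda_ug+I$. If $\bar ug=\bar vh$, then $vg=uh$, and so $\lambda_vg-\lambda_uh\in I$. Thus $\Theta$ is well defined. It is linear, since $\lambda_{uv}=\lambda_u\lambda_v$, and it is contractive. So it extends to a bounded map $D\to\H/I$. The map $\iota\circ\Theta$ agrees with the quotient map $D\to D/\mathfrak p$ on a dense set, hence everywhere. Therefore $\iota$ is onto.
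\end{proof}

We can now give the characterization announced in the introduction.

\begin{theorem}\label{main}
Let $A$ be $\H$ or a Douglas algebra. An ideal in $A$ is closed and prime if and only if it is the kernel of a non-empty $t$-analytic set. More precisely, $E\mapsto I_A(E)$ is a bijection from the non-empty, hull-kernel closed $t$-analytic sets for $A$ onto the closed prime ideals in $A$, with inverse $I\mapsto Z_A(I)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.17]{fm}, it suffices to show that each closed prime ideal is the kernel of its hull and that this hull is $t$-analytic. Let $A=\H$. For maximal ideals the assertion is trivial, and for $(0)$ it follows from the density of $\D$ in $M$. The remaining ideals are covered by (F5) and Theorem \ref{hinfty}. Lemma \ref{transfer} carries both properties over to Douglas algebras.
\end{proof}

So the answer to Q3 is yes. Feinstein and Mortini also asked which algebras have the first property in the next corollary.

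\begin{corollary}\label{hk}
Let $A$ be $\H$ or a Douglas algebra. If $E$ is $t$-analytic for $A$, then so is $\hat E$. The maximal $t$-analytic sets are exactly the hulls of the minimal closed prime ideals.
\end{corollary}

\begin{proof}
For $E\ne\emp$, the set $\hat E$ is the hull of the closed prime ideal $I_A(E)$, and so it is $t$-analytic. Hence maximal $t$-analytic sets are hull-kernel closed. Finally, the bijection in Theorem \ref{main} reverses inclusions.
\end{proof}

Su\'arez \cite{su} showed that the closures of parts through a given point of $G$ form a chain. This extends to all hulls of closed prime ideals.

\begin{corollary}\label{chain}
Let $A$ be $\H$ or a Douglas algebra, and let $x\in M(A)\cap G$. Then the closed prime ideals in $A$ whose hulls contain $x$ form a chain. In particular, $x$ lies in exactly one maximal $t$-analytic set for $A$.
\end{corollary}

\begin{proof}
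By Lemma \ref{transfer} and Theorem \ref{main}, we may assume that $A=\H$. Suppose that $I_1$ and $I_2$ are two such ideals, and that $f_1\in I_1\setminus I_2$ and $f_2\in I_2\setminus I_1$. Then neither ideal is zero or maximal. Let $S$ be interpolating with $x\in\ov S$. For $a\in S$, let $s_j(a)$ be the maximum of $|f_j|$ on $N_1(\{a\})$. Passing to a subset of $S$, and exchanging the indices if necessary, we may assume that $s_2\le s_1$ on $S$.

By (F2), $x$ has an open neighborhood $O$ with $O\cap\HP\ss N_1(S)$. Let $m\in Z(I_1)\cap O$, and let $z_\alpha\to m$ with $z_\alpha\in O\cap\HP$. There are points $w_\alpha$ with $d(z_\alpha,w_\alpha)\le2$ and $|f_2(z_\alpha)|\le|f_1(w_\alpha)|$. Their cluster points lie in $P(m)$, and $P(m)\ss Z(I_1)$ by Lemma \ref{uniform}. So $f_2(m)=0$. Since $Z(I_1)$ is $t$-analytic, we get $f_2\in I_1$, a contradiction. The last assertion follows from Corollary \ref{hk}.
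\end{proof}

We do not know whether the hypothesis $x\in G$ can be dropped here.

A point of $M(\H+C)$ is \emph{thin} if it lies in the closure of an interpolating sequence $(a_n)$ with $\prod_{j\ne n}\rho(a_j,a_n)\to1$. By \cite[Theorem 5.12]{fm}, a maximal $t$-analytic set for $\H+C$ that contains a thin point $x$ equals $\ov{P(x)}$. The corresponding case of Alling's conjecture was left open in \cite{fm}.

\begin{corollary}\label{thin}
Let $A$ be $\H$ or a Douglas algebra, and let $I$ be a non-zero, non-maximal closed prime ideal in $A$ whose hull contains a thin point $x$. Then $I=I_A(P(x))$.
\end{corollary}

\begin{proof}
Again we may assume that $A=\H$. The hull $E$ of $I$ lies in one fiber, on which $\H$ and $\H+C$ have the same restrictions. So $E$ is $t$-analytic for $\H+C$, and $E\ss\ov{P(x)}$ by the result just quoted. Lemma \ref{uniform} gives the reverse inclusion.
\end{proof}

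\section{Two counter-examples to Alling's conjecture}\label{alling}

\subsection{A hull that lies in the closure of no part}

In our first example, zeros spread from one part to another through the Poisson inequality. An ergodic measure ensures that they spread over the whole set.

Let $\ell_n=2^{-n^2}$ and $\Sigma_0=\{[0,1)\}$. For $J\in\Sigma_n$, the \emph{successors} of $J$ are the dyadic intervals of length $\ell_{n+1}$ in the left half of $J$. Let $\Sigma_{n+1}$ be the set of all successors of members of $\Sigma_n$, and put $\Sigma=\bigcup_{n\ge0}\Sigma_n$. The members of $\Sigma$ contained in a given $J\in\Sigma$ have total length $2|J|$. So $\Sigma$ is a Carleson family, and
\[
S_0=\{z_J: J\in\Sigma_n,\ n\text{ even}\},\qquad S_1=\{z_J: J\in\Sigma_n,\ n\text{ odd}\}
\]
are interpolating sequences.

\begin{obs}\label{parity}
If $m\in M(\H+C)$, then $P(m)$ misses $\ov{S_0}$ or $\ov{S_1}$.
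\end{obs}

\begin{proof}
Suppose that $P(m)$ meets both sets, and let $m'\in P(m)\cap\ov{S_0}$. By \eqref{near} and (F2), $m'$ lies in the closure of $N_1(S_0)\cap N_R(S_1)$ for some $R$. If $J\in\Sigma_n$, $K\in\Sigma_{n'}$ and $n\ne n'$, then
\[
d(z_J,z_K)\ge|n^2-n'^2|\log2\ge(n+n')\log2.
\]
So $N_1(S_0)\cap N_R(S_1)$ is a compact subset of $\HP$. Thus $m'\in\HP$, which is impossible.
\end{proof}

For a function $\psi$ on $\Sigma$, let $T\psi(J)$ be the average of $\psi$ over the successors of $J$. Then $T$ is a positive operator on $\ell^\infty(\Sigma)=C(\beta\Sigma)$ with $T1=1$. Here $\beta\Sigma$ is the Stone--\v Cech compactification of the discrete set $\Sigma$. A Radon measure $\mu$ on $\beta\Sigma$ is \emph{invariant} if $\int T\psi\,d\mu=\int\psi\,d\mu$ for all $\psi\in C(\beta\Sigma)$. By the Markov--Kakutani theorem, the weak-$*$ compact convex set of invariant probability measures is non-empty. We fix an extreme point $\mu$ of this set, and let $X$ be its support.

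Since $T^{n+1}1_{\Sigma_n}=0$, we have $X\ss\beta\Sigma\setminus\Sigma$. The operator $T$ interchanges the characteristic functions of $\bigcup_n\Sigma_{2n}$ and $\bigcup_n\Sigma_{2n+1}$. So the closure of each of these two sets has measure $1/2$, and therefore meets $X$.

The next lemma is a version of the classical fact that extreme invariant measures are ergodic.

\begin{lemma}\label{zeroone}
Let $u:\beta\Sigma\to[0,\infty]$ be continuous. Suppose that, for some $\kappa>0$, we have $u(J)\ge\kappa\,Tu(J)$ for all but finitely many $J\in\Sigma$. Then the set $Y=\{u=\infty\}$ has measure $0$ or contains $X$.
\end{lemma}

\begin{proof}
The functions $\varphi_n=\min\{1,u/n\}$ decrease to $1_Y$. The inequality $T\varphi_n\le u/(\kappa n)$ holds off a finite subset of $\Sigma$, hence on $X$. So $T\varphi_n\to0$ on $X\setminus Y$. If $\psi$ is continuous and $0\le\psi\le1$, then
\[
\int_Y\psi\,d\mu=\lim_n\int T(\psi\varphi_n)\,d\mu
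\le\lim_n\int\min\{T\psi,T\varphi_n\}\,d\mu\le\int_YT\psi\,d\mu.
\]
Applying this to $1-\psi$ as well, we obtain equality. So the restrictions of $\mu$ to $Y$ and to its complement are invariant. Since $\mu$ is extreme, $\mu(Y)$ is $0$ or $1$. In the second case the closed set $Y$ contains $X$.
\end{proof}

For $p\in\beta\Sigma$ and $w\in\HP$, define
\[
\Phi(p,w)=\lim_{J\to p}\,(c_J+|J|w)\in M,\qquad\text{and put}\qquad E_0=\Phi(X\times\HP).
\]
If $f\in\H$, then by Montel's theorem $f(\Phi(p,\cdot))$ is analytic and depends continuously on $p$ in the topology of locally uniform convergence. In particular, $\Phi$ is jointly continuous. Since $\Phi(J,i)=z_J$, the set $E_0$ meets both $\ov{S_0}$ and $\ov{S_1}$.

\begin{proposition}\label{example}
The set $E_0$ is $t$-analytic for $\H$ and lies in a single fiber.
\end{proposition}

\begin{proof}
Let $f\in\H$ with $\|f\|\le1$, and put
\[
u(p)=-\log\max_{-1/2\le t\le1/2}|f(\Phi(p,t+i))|.
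\]
Then $u:\beta\Sigma\to[0,\infty]$ is continuous. By the identity theorem, $u(p)=\infty$ if and only if $f(\Phi(p,\cdot))\equiv0$.

Let $J\in\Sigma_n$ and $s=\ell_n-\ell_{n+1}$, so that $\ell_n/2\le s\le\ell_n$. For $x\in J$, the Poisson inequality in the half-plane $\{\im z>\ell_{n+1}\}$ gives
\begin{align*}
-\log|f(x+i\ell_n)|&\ge\frac1\pi\int_J\frac{s}{(x-t)^2+s^2}\,\bigl(-\log|f(t+i\ell_{n+1})|\bigr)\,dt\\
&\ge\frac1{4\pi\ell_n}\sum_{K}|K|\,u(K)=\frac1{8\pi}\,Tu(J),
\end{align*}
where $K$ runs through the successors of $J$. Hence $u\ge Tu/(8\pi)$ on $\Sigma$.

Suppose now that $f$ vanishes on $E_0\cap O$, where $O$ is open and contains $\Phi(p_0,w_0)$ for some $p_0\in X$ and $w_0\in\HP$. Choose open neighborhoods $V$ of $p_0$ and $V'$ of $w_0$ with $\Phi(V\times V')\ss O$. Then $u=\infty$ on $V\cap X$. This set has positive measure, because $X$ is the support of $\mu$. By Lemma \ref{zeroone}, $u=\infty$ on $X$; that is, $f$ vanishes on $E_0$.

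For the second assertion, let $J\in\Sigma$. The function that equals $\infty$ on $\Sigma(J)=\{K\in\Sigma:K\ss J\}$ and $0$ elsewhere on $\Sigma$ satisfies $u\ge Tu$ with at most one exception. So Lemma \ref{zeroone} shows that, for every $n$, the set $X$ lies in the closure of $\Sigma(J)$ for one $J\in\Sigma_n$. Hence there is $t_0\in[0,1]$ such that $c_K\to t_0$ and $|K|\to0$ as $K\to p$, for every $p\in X$. Thus $E_0$ lies in the fiber over $t_0$.
\end{proof}

\begin{theorem}\label{counter1}
Let $A=\H$ or $A=\H+C$. Then $I_A(E_0)$ is a non-zero, non-maximal closed prime ideal in $A$ that contains none of the ideals $I_A(P(m))$, $m\in M(\H+C)$. In particular, Alling's conjecture is false.
\end{theorem}

\begin{proof}
By Proposition \ref{example}, $E_0$ is $t$-analytic for both algebras. So $I_A(E_0)$ is a closed prime ideal. It contains $(z-t_0)/(z+i)$. It is not maximal, because $E_0$ meets the disjoint sets $\ov{S_0}$ and $\ov{S_1}$.

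Let $m\in M(\H+C)$. By Observation \ref{parity} and Corollary \ref{far}, there are $j\in\{0,1\}$ and $g\in I(P(m))$ such that $g$ has no zeros on $\ov{S_j}$. Since $E_0$ meets $\ov{S_j}$, we have $g\notin I_A(E_0)$. The only remaining part of $M$ is $\D$, whose kernel is $(0)$.
\end{proof}

\begin{corollary}
The answers to Q1 (for $\H+C$) and to Q2 are negative.
\end{corollary}

\begin{proof}
By Theorem \ref{counter1}, $E_0\not\ss\ov{P(m)}$ for every $m\in M(\H+C)$. So no maximal $t$-analytic set for $\H+C$ containing $E_0$ is the closure of a part. Such a set has more than one point, and it is hull-kernel closed by Corollary \ref{hk}.
\end{proof}

\subsection{A hull inside the closure of a part}

One might hope that the conjecture survives for the ideals that do contain the kernel of a part in $M(\H+C)$. This fails as well. The reason is that a non-metrizable dynamical system can be topologically transitive without having a dense orbit. The link between topological transitivity and primeness is familiar in other settings; see for instance \cite{st}.

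\begin{theorem}\label{counter2}
There are a point $x\in M(\H+C)$ in the closure of a radius of $\D$ and a non-maximal closed prime ideal $I\supseteq I(P(x))$ in $\H$ such that $I$ is not the kernel of any Gleason part.
\end{theorem}

\begin{proof}
The points $a_n=2^{-n}i$, $n\in\Z$, form an interpolating sequence $S$. Up to the Cayley map, $L_{a_n}$ is the map $w\mapsto2^{-n}w$. So, by (F3), the parts that meet $\ov S$ are the sets
\[
P_p=\bigl\{\lim_{n\to p}2^{-n}w: w\in\HP\bigr\},\qquad p\in\beta\Z.
\]
Let $\Z$ act on $\beta\Z$ by translation, and let $X_p$ be the closure of the orbit of $p$. For $f\in\H$, the set $Y_f=\{p: f\equiv0\text{ on }P_p\}$ is closed and invariant, and $Y_{fg}=Y_f\cup Y_g$. For a non-empty closed invariant set $Y\ss\beta\Z$, put
\[
I_Y=\{f\in\H: Y\ss Y_f\}.
\]
This is a proper, non-maximal closed ideal, and $I_{X_p}=I(P_p)$. It is prime if $Y$ is not the union of two proper closed invariant subsets.

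We claim that $I_Y$ determines $Y$. Let $q\in\beta\Z\setminus Y$, and choose $B\ss\Z$ whose closure in $\beta\Z$ contains $q$ and misses $Y$. Let $\delta(n)$ be the distance from $n$ to $B$. By invariance, $\delta(n)\to\infty$ as $n\to p$, for each $p\in Y$. For $s\in B$ we have
\[
\sum_{n\notin B}\delta(n)\log\frac1{\rho(a_n,a_s)}\le\sum_{j\ne0}|j|\log\frac{1+2^{-|j|}}{1-2^{-|j|}}<\infty .
\]
So the Blaschke product $f$ with a zero of order $\delta(n)$ at each $a_n$ exists, and $q\notin Y_f$. On the other hand $|f(2^{-n}w)|\le\rho(w,i)^{\delta(n)}$, whence $f\in I_Y$. This proves the claim.

Let $\sigma$ be the shift on the compact space $\Delta=(\beta\N)^\Z$, and let $\Delta_0=(\beta\N\setminus\N)^\Z$. Given two non-empty open subsets of $\Delta_0$, some shift of the first meets the second. So $\Delta_0$ is not the union of two proper closed invariant subsets. Choose $y\in\N^\Z$ such that every finite word over $\N$ occurs infinitely often in $(y_n)_{n\ge0}$. Then every point of $\Delta$ is a cluster point of $(\sigma^ny)_{n\ge0}$. The map $n\mapsto\sigma^ny$ extends to a continuous equivariant map $\pi:\beta\Z\to\Delta$, and there is $p_0\in\beta\N\setminus\N\ss\beta\Z$ with $\pi(p_0)=y$. Hence $\pi(X_{p_0})=\Delta$.

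The closed invariant set $X_{p_0}\cap\pi^{-1}(\Delta_0)$ is mapped onto $\Delta_0$. By compactness and Zorn's lemma, it contains a closed invariant set $Y$ that is minimal subject to $\pi(Y)=\Delta_0$. If $Y$ is the union of two closed invariant sets, then one of them is mapped onto $\Delta_0$, and so equals $Y$. Therefore $I=I_Y$ is prime. Moreover, $I\supseteq I(P(x))$ for $x=\lim_{n\to p_0}a_n$.

Suppose, finally, that $I=I(P(m))$ for some $m\in M$. Every function in $I$ has a zero on $\ov S$. So, by Corollary \ref{far}, $P(m)=P_p$ for some $p$. The claim then gives $Y=X_p$, and $Y$ is separable. But the non-separable space $\beta\N\setminus\N$ is a continuous image of $Y$, a contradiction.
\end{proof}

\end{document}
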